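\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\tm}{T_{\max}}
\newcommand{\as}{a^\star}
\newcommand{\gs}{\gamma^\star}

\begin{document}
\title{The critical growth of consumption in Keller-Segel systems\\
with signal-dependent motility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The no-flux problem for
\[
 u_t=\Delta\big(u\phi(v)\big),\qquad v_t=\Delta v-g(u,v)
\]
is studied in smoothly bounded domains $\Om\subset\R^n$, for $\phi>0$, $g\ge0$ and initial data of any size. For $g(u,v)=uv$, Li and Winkler obtained global classical solutions when $n\le2$, and weak solutions when $n\ge3$.

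We determine, in every dimension, how fast $g$ may grow before classical solvability is lost. Given a bound $M$ for the initial signal, let $\as$ be the supremum of $\phi$ over $\{\xi\in(0,M):\phi'(\xi)<0\}$, and let $\gs=\as/(\as-1)$ if $\as>1$ and $\gs=\infty$ otherwise. If
\[
 g(u,v)\le K\exp\big(\ln^\gamma(e+u)\big)\qquad\qquad(\star)
\]
with some $\gamma<\gs$, then solutions are global, classical and bounded, and converge uniformly to constants. If $\as<1$, no growth condition is needed. The exponent is sharp: for smooth $\phi$ and each $\gamma>\gs$, some smooth $g\ge0$ satisfying $(\star)$ causes finite-time blow-up in a ball, for every $n\ge1$.

For $g(u,v)=uv$, and for all $g$ if $\as<1$, the density moreover obeys the $L^p$-$L^\infty$ estimates of the heat equation, with a constant depending only on $\Om$, $\phi$ and $M$.

\medskip\noindent
{\bf Key words:} chemotaxis; local sensing; boundedness; finite-time blow-up; critical exponent\\
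{\bf MSC 2020:} 35B65 (primary); 35B33, 35B40, 35B44, 35K55, 92C17 (secondary)
\end{abstract}

\section{Introduction}

Cells which adjust their random motion to the concentration of a chemical at their own position are described by the equation $u_t=\Delta(u\phi(v))$ (\cite{KS}, \cite{fu}). If they produce the chemical, unbounded aggregation may result (\cite{FJ}). If they consume it, the standard model is
\begin{equation}\label{00}
 u_t=\Delta\big(u\phi(v)\big),\qquad v_t=\Delta v-uv,
\end{equation}
and for positive $\phi$ one expects smoothness and relaxation to constants.

Bounded classical solutions of (\ref{00}) were found in \cite{LZ} for small initial signals. For large data, very weak solutions exist in all dimensions (\cite{LW1}), and their large time behavior is studied in \cite{LW1} and \cite{Lau}. The work closest to ours is that of Li and Winkler \cite{LW}. For $0<\phi\in C^3([0,\infty))$ and Lipschitz data, they obtain global classical solutions which stabilize uniformly if $n\le2$. For $n\ge3$ they obtain weak solutions, which eventually become smooth if $n=3$. For two neighboring systems, large-data regularity has since been established beyond the plane. Bouton, Desvillettes and Dietert \cite{BDD} treat the triangular Shigesada-Kawasaki-Teramoto system, which has affine motility and Lotka-Volterra kinetics, for $n\le4$. Shi, Wang and Yang \cite{SWY} treat $u_t=\Delta u-\na\cdot(u\na v)$, $v_t=\Delta v-uv$ for all $n$.

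In all these results the consumption is linear in $u$. They leave open whether regularity is due to this moderate growth, or simply to the fact that the signal is only ever removed. They also leave open how the bounds depend on the size of the population. We answer both questions for local sensing.

\medskip\noindent
{\bf Main results.}\quad
In a bounded domain $\Om\subset\R^n$ with smooth boundary we consider
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=\Delta\big(u\phi(v)\big), & x\in\Om,\ t>0,\\[1mm]
 v_t=\Delta v-g(u,v), & x\in\Om,\ t>0,\\[1mm]
 \pa_\nu\big(u\phi(v)\big)=\pa_\nu v=0, & x\in\pa\Om,\ t>0,\\[1mm]
 u(x,0)=u_0(x),\quad v(x,0)=v_0(x),\qquad & x\in\Om,
 \end{array}\right.
\end{equation}
where
\begin{equation}\label{hyp}
 0<\phi\in C^3([0,\infty)),\qquad 0\le g\in C^1([0,\infty)^2),\qquad g(\cdot,0)\equiv0,
\end{equation}
and, with an arbitrary $M>0$,
\begin{equation}\label{init}
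 u_0,v_0\in W^{1,\infty}(\Om),\qquad 0\le u_0\not\equiv0,\qquad 0\le v_0\le M.
\end{equation}
With the convention $\sup\emptyset:=0$, let
\[
 \as:=\sup\big\{\phi(\xi):\ \xi\in(0,M),\ \phi'(\xi)<0\big\},
 \qquad
 \gs:=\begin{cases}\frac{\as}{\as-1}&\mbox{if }\as>1,\\ \infty&\mbox{if }\as\le1.\end{cases}
\]
Thus $\as$ is the largest motility at which cells are attracted by the signal, measured in units of the signal diffusivity. The relevant scale of growth conditions turns out to be
\begin{equation}\label{G}
 g(u,v)\le K\exp\big(\ln^\gamma(e+u)\big)\qquad\mbox{for all $u\ge0$ and } v\in[0,M].
\end{equation}

\begin{theo}\label{T1}
Let $n\ge1$, and assume (\ref{hyp}) and (\ref{init}). Suppose that either $\as<1$, or (\ref{G}) holds with some $K>0$ and $\gamma\in(0,\gs)$. Then (\ref{0}) has a global classical solution, unique in the class
\begin{equation}\label{class}
 u,v\in\bigcap_{n<p<\infty}C^0([0,\infty);W^{1,p}(\Om))\cap C^{2,1}(\bom\times(0,\infty)).
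\end{equation}
This solution is nonnegative and bounded, and there is $v_\infty\in[0,M]$ such that
\begin{equation}\label{conv}
 u(\cdot,t)\to\overline u_0:=\frac1{|\Om|}\io u_0\quad\mbox{and}\quad v(\cdot,t)\to v_\infty
 \qquad\mbox{in $L^\infty(\Om)$ as } t\to\infty.
\end{equation}
Moreover $g(\overline u_0,v_\infty)=0$, so that $v_\infty=0$ if $g>0$ on $(0,\infty)^2$.
\end{theo}

Since $\gs>1$, every polynomially bounded $g$ is admissible for every $\phi$. In particular, the conclusion of \cite[Theorem 1.1]{LW} holds in all dimensions. For (\ref{00}) itself more is true: the bound for $u$ is linear in $u_0$, however large the population is.

\begin{theo}\label{T2}
Let $n\ge1$, and assume (\ref{hyp}) and (\ref{init}). Suppose that either $g(u,v)=uv$ or $\as<1$. Then there is $C>0$, depending only on $\Om$, $\phi$ and $M$, such that
\begin{equation}\label{lin}
 \|u(\cdot,t)\|_{L^\infty(\Om)}\le C\big(1+t^{-\frac n{2p}}\big)\|u_0\|_{L^p(\Om)}
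 \qquad\mbox{for all $t>0$ and } p\in[1,\infty].
\end{equation}
\end{theo}

The choice $v_0\equiv0$ shows that the form of (\ref{lin}) cannot be improved. Our last theorem shows that the exponent $\gs$ cannot be improved either. In particular, pure consumption does not prevent blow-up, even on an interval.

\begin{theo}\label{T3}
Let $n\ge1$, $\Om=B_R(0)\subset\R^n$, $0<\phi\in C^\infty([0,\infty))$ and $M>0$, and suppose that $\as>1$ and $\gamma>\gs$. Then there exists $g\in C^\infty([0,\infty)^2)$ which is positive on $(0,\infty)^2$, vanishes on both axes, satisfies (\ref{G}) for some $K>0$, and has the following property: For some positive radial $u_0,v_0\in C^\infty(\bom)$ with $v_0\le M$ and some $T\in(0,\infty)$, the classical solution of (\ref{0}) exists on $[0,T)$ and satisfies $u(0,t)\to\infty$ as $t\nearrow T$.
\end{theo}

For example, if $\phi(\xi)=De^{-\xi}$, then every $g$ is admissible when $D<1$, while for $D>1$ the critical exponent is $D/(D-1)$. If $\phi$ is nondecreasing, then again every $g$ is admissible. We do not decide the endpoint $\gamma=\gs$, nor whether any growth condition is needed when $\as=1$. The function $g$ in Theorem \ref{T3} is constructed for the purpose; we do not claim blow-up for monotone rates of the form $h(u)v$.

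\medskip\noindent
{\bf Main ideas.}\quad
On a geometric sequence of backward cylinders with a common vertex $(x_0,T)$, the maxima $M_k$ of $v$ decrease. Their suitably averaged decrements $\delta_k$ are therefore summable, whatever $g$ is. Because $v$ is subcaloric, $\delta_k$ controls the mean of $|v-M_k|$ at the $k$-th scale, even with $u$ as a weight (Lemma \ref{osc}). A loss of signal at a point with $|x-x_0|^2=4L(T-t)$ affects $v(x_0,T)$ with weight about $e^{-L}$, but affects $u(x_0,T)$ with weight about $e^{-L/\phi}$. Accordingly, local means of $u$ grow by a factor of at most $1+C\delta_k^\theta$ per scale, for any $\theta\in(0,1]$ with $\theta\as<1$ (Lemmata \ref{step} and \ref{iter}). Only $N\approx\ln\|g(u,v)\|_{L^\infty}$ scales contribute, so that $\ln u$ is at most of order $N^{1-\theta}$. This gives Theorem \ref{T1}. When $g=uv$, at each scale at which the means of $u$ grow, either $\delta_k$ is negligible or a fixed fraction of the remaining sum $\sum_{j\ge k}\delta_j$ is spent. This gives Theorem \ref{T2}.

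For Theorem \ref{T3} we prescribe a signal front which collapses along $|x|^2\approx4(T-t)\ln\ln\frac1{T-t}$, the curve from Petrovsky's boundary regularity criterion (\cite{Pet}), and solve the linear equation for $u$. We then show that $u$ increases along the level curves of $v$ in the front. This allows us to write $\Delta v-v_t$ as a smooth function of $(u,v)$.

Several ingredients have precedents. Freezing coefficients scale by scale in double divergence equations is used in \cite{DEK} under a uniform Dini mean oscillation condition, which is not available here. Convergence of the rescaled signal to a constant on backward cylinders is used in \cite{SWY}. Lemma \ref{pot} is a variant of the comparison arguments for potentials of $u$ in \cite{FJ} and \cite{BDD}, and the reflected kernels follow \cite{MT}.

\section{Preliminaries}

Throughout Sections 2--4 we assume (\ref{hyp}) and (\ref{init}). We begin with the local theory.

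\begin{lem}\label{loc}
There are a maximal $\tm\in(0,\infty]$ and a unique classical solution of (\ref{0}) on $[0,\tm)$ with the regularity indicated in (\ref{class}). It satisfies $u\ge0$, $0\le v\le M$ and $\io u(\cdot,t)=\io u_0$. If $u$ is bounded, then $\tm=\infty$, and $u$ and $v$ are uniformly continuous on $\bom\times[1,\infty)$.
\end{lem}

\begin{proof}
In divergence form, (\ref{0}) has a triangular diffusion matrix with positive diagonal. By \cite[Sections 14 and 15]{Am} and Schauder theory, it has a unique maximal classical solution, which is global if it is bounded. The pointwise bounds follow from the maximum principle, and the mass identity from integration. If $u$ is bounded, then so are $g(u,v)$ and $\na v$, and uniform H\"older bounds follow from \cite{PV}.
\end{proof}

We write $a:=\phi(v)$ and $\mu:=g(u,v)\ge0$, and choose $a_-\in(0,1]$ and $a_+\ge1$ such that $a_-\le\phi\le a_+$ on $[0,M]$. We fix $\theta\in(0,1]$ with $\theta\as<1$, and then $\eps\in(0,\frac16)$ such that
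\begin{equation}\label{eps}
 \theta(1+2\eps)\as<b:=1-6\eps .
\end{equation}
In Sections 2--4, the positive constants $c$ and $C$ depend only on $\Om,\phi,M$ and $\theta$. In particular, they are independent of $g$ and of the initial data.

The Neumann heat kernel $G$ of $\Om$ is nonnegative and symmetric and has unit mass. For some $\Lambda\ge1$ and all $\sigma\in(0,1]$ we have (\cite[Theorem 3.2.9]{Dav}, \cite[Lemma 1.3]{Win})
\begin{equation}\label{heat}
 G(x,\xi,\sigma)\le\Lambda\sigma^{-\frac n2}e^{-\frac{|x-\xi|^2}{\Lambda\sigma}}
 \qquad\mbox{and}\qquad
 \|\na e^{\sigma\Delta}f\|_{L^\infty(\Om)}\le\Lambda\sigma^{-\frac12}\|f\|_{L^\infty(\Om)}.
\end{equation}
We shall also need kernels with a sharp Gaussian exponent. For $z\in\R^n$ let
\[
 \Gamma_\sigma(z):=(4\pi\sigma)^{-\frac n2}e^{-\frac{|z|^2}{4\sigma}}
 \qquad\mbox{and}\qquad
 w_\tau(z):=\sqrt\tau\,(\tau+|z|^2)^{-\frac{n+1}2}.
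\]
If $\sigma$ and $\tau$ are comparable, then so are $w_\sigma$ and $w_\tau$, and the product of $\Gamma_\sigma$ with a fixed polynomial in $z/\sqrt\tau$ is bounded by a multiple of $w_\tau$.

Let $\rho(x):={\rm dist}(x,\pa\Om)$, and let $R_0$ be a radius for which $\Om$ satisfies a uniform exterior ball condition. Choose $\rho_0\in(0,\eps R_0/8]$ so small that the nearest point projection $\pi$ onto $\pa\Om$ is smooth on $\{\rho\le\rho_0\}$, and put $\tilde x:=2\pi(x)-x$ there. Let $\chi\in C^\infty(\bom;[0,1])$ be supported in $\{\rho<\rho_0\}$ and equal to $1$ near $\pa\Om$. Given a center $x_0\in\bom$ and $F\in C^2(\R^n)$, we define
\[
 F^\sharp(x):=F(x-x_0)+\chi(x)F(\tilde x-x_0),\qquad x\in\bom .
\]

\begin{lem}\label{refl}
We have $\pa_\nu F^\sharp=0$ on $\pa\Om$, and
\begin{equation}\label{dist}
 |x-x_0|^2\le(1+\eps)|\tilde x-x_0|^2\qquad\mbox{if }\rho(x)\le\rho_0.
\end{equation}
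For $\sigma\in(0,a_+]$, moreover,
\begin{equation}\label{sharp}
 w_\sigma^\sharp+\sigma|\Delta w_\sigma^\sharp|+\Gamma_\sigma^\sharp+\sigma|(\Delta\Gamma_\sigma)^\sharp|
 +\sqrt\sigma\,\big|\Delta\Gamma_\sigma^\sharp-(\Delta\Gamma_\sigma)^\sharp\big|\le Cw_\sigma(\cdot-x_0)\qquad\mbox{in }\Om .
\end{equation}
\end{lem}

\begin{proof}
We have $x=\pi-\rho\nu$ and $\tilde x=\pi+\rho\nu$, where $\nu$ is the outer normal at $\pi=\pi(x)$. This gives the boundary condition. The exterior ball condition yields $\rho\le|\tilde x-x_0|$ and
$2R_0\,\nu\cdot(x_0-\pi)\le|x_0-\pi|^2\le4|\tilde x-x_0|^2$.
Since $|x-x_0|^2-|\tilde x-x_0|^2=4\rho\,\nu\cdot(x_0-\pi)$, we obtain (\ref{dist}). The Jacobian matrix of $x\mapsto\tilde x$ is orthogonal on $\pa\Om$, and hence orthogonal up to $O(\rho)$ nearby. Thus $\Delta F^\sharp-(\Delta F)^\sharp$ vanishes where $\rho\ge\rho_0$, and elsewhere satisfies
\[
 |\Delta F^\sharp-(\Delta F)^\sharp|(x)\le C\big(|F(z)|+|\na F(z)|+|z|\,|D^2F(z)|\big),\qquad z:=\tilde x-x_0 .
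\]
As $w_\sigma(z)\le Cw_\sigma(x-x_0)$ by (\ref{dist}), this implies (\ref{sharp}).
\end{proof}

The local means
\[
 m(\xi,t,\tau):=\io u(x,t)w_\tau(x-\xi)\,dx
\]
change only by bounded factors on their natural time scale.

\begin{lem}\label{mass}
If $\xi\in\bom$, $\tau\in(0,1]$ and $t,t'\in[0,\tm)$ satisfy $|t-t'|\le\tau$, then $m(\xi,t,\tau)\le Cm(\xi,t',\tau)$.
\end{lem}

\begin{proof}
With center $\xi$, Lemma \ref{refl} gives $|\frac d{dt}\io uw_\tau^\sharp|=|\io au\Delta w_\tau^\sharp|\le\frac C\tau\io uw_\tau^\sharp$, and $w_\tau^\sharp$ is comparable to $w_\tau(\cdot-\xi)$.
\end{proof}

These means also control heat potentials of $u$, although the kernel is singular.

\begin{lem}\label{pot}
If $\xi\in\bom$, $0<\tau\le\min\{1,s\}$ and $s+\tau<\tm$, then
\[
 \int_s^{s+\tau}\io u(x,t)G(x,\xi,t-s)\,dx\,dt\le C\tau\,m(\xi,s,\tau).
\]
\end{lem}

\begin{proof}
Let $\ell(t):=a_-(s-t)$ for $t\le s$ and $\ell(t):=t-s$ for $t\ge s$. The function
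$y(t):=\int_{\ell(t)}^\tau\big(e^{\sigma\Delta}u(\cdot,t)\big)(\xi)\,d\sigma$
is continuous on $[s-\tau,s+\tau]$, and for $0<|t-s|<\tau$ the equation $u_t=\Delta(au)$ gives
\[
 y'(t)=\big(e^{\tau\Delta}(au)\big)(\xi)-\big(e^{\ell(t)\Delta}((a+\ell'(t))u)\big)(\xi).
\]
Here $a+\ell'\ge0$ for $t<s$, and $a+\ell'\ge1$ for $t>s$. By (\ref{heat}) and Lemma \ref{mass}, the first term on the right is at most $Cm(\xi,s,\tau)$, and $y(s-\tau)\le C\tau m(\xi,s,\tau)$. Since $y(s+\tau)=0$, integration yields the claim.
\end{proof}

\section{Subcritical consumption. Proof of Theorem \ref{T1}}

\subsection{A weighted oscillation estimate for $v$}

Fix $(x_0,T)\in\bom\times(0,\tm)$. Let $q:=1-\eps/\Lambda$, and choose $l\in\N$ with $q^l\le\eps$. For $k\ge0$ put
\begin{gather*}
 \tau_k:=q^k\min\{1,T/2\},\qquad t_k:=T-\tau_k,\qquad I_k:=(t_k,t_{k+1}),\qquad m_k:=m(x_0,T,\tau_k),\\
 Q_k:=\{(x,t)\in\bom\times[t_k,T]:\ |x-x_0|^2\le\tau_k\},\qquad M_k:=\max_{Q_k}v .
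\end{gather*}
With $M_{-1}:=M$ and $d_j:=M_{j-1}-M_j\ge0$ we define
\begin{equation}\label{delta}
 \delta_k:=q^{\frac k2}+\sum_{j=0}^{k+l}q^{\frac{k-j}2}d_j .
\end{equation}
Since $\sum_jd_j\le M$, we have
\begin{equation}\label{sum}
 \sum_{k\ge0}\delta_k\le C\qquad\mbox{and}\qquad\sqrt{\tau_k}+M_k-M_{k+l}\le\delta_k .
\end{equation}
Furthermore,
\begin{equation}\label{above}
 (v-M_k)_+\le\delta_k\frac{|x-x_0|}{\sqrt{\tau_k}}\qquad\mbox{in }\bom\times[t_k,T].
\end{equation}
This is clear in $Q_k$. Outside $Q_k$, let $i\in\{0,\dots,k\}$ be minimal with $|x-x_0|^2>\tau_i$. Then $v-M_k\le M_{i-1}-M_k=\sum_{j=i}^kd_j\le\delta_k\sqrt{\tau_i/\tau_k}$, which proves (\ref{above}).

The next lemma supplies an averaged bound in the opposite direction. For fixed $k$ we write
\[
 E_\lambda(x):=\tau_k^{-\frac n2}\exp\Big(-\frac{|x-x_0|^2}{4\lambda\tau_k}\Big).
\]

\begin{lem}\label{osc}
For all $k\ge0$,
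\[
 \int_{I_k}\io u\,|v-M_k|\,E_b\le C\tau_k\delta_km_k .
\]
\end{lem}

\begin{proof}
By (\ref{above}) and Lemma \ref{mass}, it suffices to treat $(M_k-v)_+$. We shall repeatedly use that
\begin{equation}\label{el}
 \frac{|\zeta+\zeta'|^2}{\lambda+\eps}\le\frac{|\zeta|^2}\lambda+\frac{|\zeta'|^2}\eps\qquad\mbox{for $\zeta,\zeta'\in\R^n$ and }\lambda>0.
\end{equation}
For $t\in[t_k,T]$ let $z(\cdot,t):=e^{(t-t_k)\Delta}\max\{v(\cdot,t_k),M_k\}-v(\cdot,t)$. Then $z_t=\Delta z+\mu$ and $z(\cdot,t_k)\ge0$. Hence there is a nonnegative measure $\omega$ such that
\begin{equation}\label{rep}
 z(x,t)=\int_{\Om\times[t_k,t)}G(x,\xi,t-s)\,d\omega(\xi,s)\qquad\mbox{for }t\in(t_k,T],
\end{equation}
and we have $(M_k-v)_+\le z\le M$.

We first show that $\omega$ is small. Pick $(x',t')\in Q_{k+l}$ with $v(x',t')=M_{k+l}$. By (\ref{above}), (\ref{heat}) and (\ref{sum}), $z(x',t')\le C\delta_k$. With center $x'$, Lemma \ref{refl} gives
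\[
 \frac d{dt}\io z\,\Gamma^\sharp_{t'-t}\ge-C(t'-t)^{-\frac12}
 \qquad\mbox{and}\qquad
 \limsup_{t\nearrow t'}\io z\,\Gamma^\sharp_{t'-t}\le Cz(x',t').
\]
We integrate over $(t_{k+1},t')$. As $(1-2\eps)\tau_k\le t'-t_{k+1}\le\tau_k$ and $|x'-x_0|^2\le\tau_k$, (\ref{el}) shows that $\Gamma_{t'-t_{k+1}}(\cdot-x')\ge cE_{1-3\eps}=cE_{b+3\eps}$. Therefore $\io z(\cdot,t_{k+1})E_{b+3\eps}\le C\delta_k$. For $0<\sigma\le\tau_k$, (\ref{el}), Jensen's inequality and (\ref{heat}) yield
\[
 \io G(x,\xi,\sigma)E_{b+3\eps}(x)\,dx\ge E_{b+2\eps}(\xi)\io G(x,\xi,\sigma)e^{-\frac{|x-\xi|^2}{4\eps\tau_k}}dx\ge cE_{b+2\eps}(\xi).
\]
In view of (\ref{rep}) we conclude that
\begin{equation}\label{om}
 \int_{\Om\times[t_k,t_{k+1})}E_{b+2\eps}(\xi)\,d\omega(\xi,s)\le C\delta_k .
\end{equation}

Now let $0<\sigma\le|I_k|=\eps\tau_k/\Lambda$. Then
\[
 E_b(x)G(x,\xi,\sigma)\le E_{b+\eps}(\xi)\,e^{\frac{|x-\xi|^2}{4\eps\tau_k}}G(x,\xi,\sigma)
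 \le CE_{b+\eps}(\xi)\big\{G(x,\xi,\sigma)+w_{\tau_k}(x-\xi)\big\}.
\]
The last step is trivial if $|x-\xi|^2\le\tau_k$. Otherwise it holds because, by (\ref{heat}), the product of the exponential and $G$ is at most $\Lambda\sigma^{-n/2}\exp(-\frac{3|x-\xi|^2}{4\Lambda\sigma})\le C\sqrt\sigma\,|x-\xi|^{-n-1}$. For $s\in[t_k,t_{k+1})$ we have $|I_k|\le s$ and $s+|I_k|\le T$. Lemma \ref{pot} with $\tau=|I_k|$ and Lemma \ref{mass} therefore give
\[
 \int_s^{t_{k+1}}\io u(x,t)E_b(x)G(x,\xi,t-s)\,dx\,dt\le C\tau_kE_{b+\eps}(\xi)\,m(\xi,T,\tau_k)\le C\tau_km_kE_{b+2\eps}(\xi),
\]
where we used that $m(\xi,T,\tau_k)\le C(1+|\xi-x_0|^2/\tau_k)^{\frac{n+1}2}m_k$. Integrating with respect to $\omega$ and using (\ref{rep}) and (\ref{om}), we obtain $\int_{I_k}\io uzE_b\le C\tau_k\delta_km_k$.
\end{proof}

\subsection{Growth of $u$ from one scale to the next}

From now on all reflected kernels have center $x_0$. We freeze the motility at $a_k:=\phi(M_k)$ and set
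\[
 y_k:=\io u(\cdot,t_k)\,\Gamma^\sharp_{a_k\tau_k}.
\]
The following lemma is the only place where the definition of $\as$ is used.

\begin{lem}\label{step}
For all $k\ge0$ we have $y_{k+1}\le y_k+C\delta_k^\theta m_k$.
\end{lem}

\begin{proof}
For $t\in I_k$ let $\sigma:=a_k(T-t)$ and $\mathcal K:=(\Delta\Gamma_\sigma)^\sharp=\pa_\sigma\Gamma_\sigma^\sharp$. Lemmata \ref{refl} and \ref{mass} give
\[
 \frac d{dt}\io u\Gamma_\sigma^\sharp\le\io(a-a_k)u\mathcal K+C\tau_k^{-\frac12}m_k .
\]
At $t=t_{k+1}$, replacing $a_k$ by $a_{k+1}$ changes $\io u\Gamma_\sigma^\sharp$ by at most $Cd_{k+1}m_k$, again by (\ref{sharp}). Hence
\begin{equation}\label{st}
 y_{k+1}\le y_k+C\delta_km_k+\int_{I_k}\io(a-a_k)u\mathcal K .
\end{equation}
From $\Delta\Gamma_\sigma(z)=(\frac{|z|^2}{4\sigma^2}-\frac n{2\sigma})\Gamma_\sigma(z)$ and (\ref{dist}) we see that $\mathcal K\ge0$ if $|x-x_0|^2\ge4na_+\tau_k$, and that
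\[
 \tau_k|\mathcal K|\le CE_{(1+2\eps)a_k}\qquad\mbox{and}\qquad\tau_k\mathcal K_-\le CE_b .
\]

Suppose first that $a_k\ge\as$. Then $\phi\le a_k$ on $[0,M_k]$. Indeed, if $\phi(\xi)>a_k$ for some $\xi<M_k$, then between $\xi$ and the next point where $\phi=a_k$ there would be a point with $\phi'<0$ and $\phi>\as$. Consequently,
\[
 \tau_k(a-a_k)\mathcal K\le\tau_k(a-a_k)_+|\mathcal K|+\tau_k|a-a_k|\mathcal K_-
 \le C(v-M_k)_+E_{2a_+}+C|v-M_k|E_b .
\]
By (\ref{above}) and Lemmata \ref{mass} and \ref{osc}, the integral in (\ref{st}) is at most $C\delta_km_k$.

If $a_k<\as$, then (\ref{eps}) implies that $\tau_k|\mathcal K|\le CE_b^\theta\,w_{\tau_k}^{1-\theta}(\cdot-x_0)$. Since $|a-a_k|\le C|v-M_k|^\theta$, H\"older's inequality bounds the integral in (\ref{st}) by
\[
 \frac C{\tau_k}\Big(\int_{I_k}\io u|v-M_k|E_b\Big)^\theta\Big(\int_{I_k}\io uw_{\tau_k}(\cdot-x_0)\Big)^{1-\theta}\le C\delta_k^\theta m_k .
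\]
As $\delta_k\le C\delta_k^\theta$ by (\ref{sum}), the claim follows in both cases.
\end{proof}

To iterate this we pass to the running maxima $Y_k:=\max\{m_0,y_0,\dots,y_k\}$.

\begin{lem}\label{iter}
For all $k\ge0$,
\begin{equation}\label{Y}
 m_k\le CY_k\qquad\mbox{and}\qquad Y_{k+1}\le(1+C\delta_k^\theta)Y_k .
\end{equation}
Moreover,
\begin{equation}\label{Y0}
 Y_0\le C\min\{1,T\}^{-\frac n{2p}}\|u_0\|_{L^p(\Om)}\qquad\mbox{for all }p\in[1,\infty].
\end{equation}
\end{lem}

\begin{proof}
Let $L\in\N$ and $k\ge L$. If $|z|^2\le\tau_{k-L}$, then $w_{\tau_k}(z)\le C(L)\Gamma_{a_k\tau_k}(z)$. Otherwise $w_{\tau_k}(z)\le2^{\frac{n+1}2}q^{\frac L2}w_{\tau_{k-L}}(z)$. By Lemma \ref{mass},
\[
 m_k\le Cm(x_0,t_k,\tau_k)\le C(L)y_k+Cq^{\frac L2}m_{k-L},
\]
with the last constant independent of $L$. We fix $L$ such that $Cq^{L/2}\le\frac12$. As $m_k\le q^{-nL/2}m_0$ for $k<L$, induction gives $m_k\le CY_k$. Lemma \ref{step} then completes (\ref{Y}).

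By (\ref{sharp}) and Lemma \ref{mass}, $Y_0\le Cm_0$. If $T\le2$, two applications of Lemma \ref{mass} give $m_0\le Cm(x_0,0,T/2)$. If $T>2$, then $m_0\le\io u_0$. In both cases (\ref{Y0}) follows from H\"older's inequality.
\end{proof}

The size of the consumption enters only through the number of scales which contribute.

\begin{lem}\label{main}
Let $N\ge0$ be an integer such that $\tau_N\mu\le1$ in $\Om\times(t_0,T)$. Then
\[
 u(x_0,T)\le CY_j\exp\big(C(N-j+1)^{1-\theta}\big)\qquad\mbox{for all }j\in\{0,\dots,N\}.
\]
\end{lem}

\begin{proof}
Duhamel's formula from time $t_N$ and (\ref{heat}) give $|\na v|\le C\tau_N^{-1/2}$ in $\Om\times[t_{N+1},T]$. For $k>N$ and $(x,t)\in Q_k$ it follows that
\[
 v(x_0,T)\ge\big(e^{(T-t)\Delta}v(\cdot,t)\big)(x_0)-\frac{\tau_k}{\tau_N}\ge v(x,t)-Cq^{\frac{k-N}2}.
\]
Thus $d_{k+1}\le M_k-v(x_0,T)\le Cq^{(k-N)/2}$ for $k>N$. By (\ref{delta}), $\delta_k\le C(1+k-N)q^{(k-N)/2}$ for $k\ge N$, so that $\sum_{k\ge N}\delta_k^\theta\le C$. On the other hand, $\sum_{k=j}^N\delta_k^\theta\le C(N-j+1)^{1-\theta}$ by (\ref{sum}) and H\"older's inequality. Since $u(x_0,T)\le C\liminf_{k\to\infty}m_k$ by continuity of $u$, the claim follows from (\ref{Y}).
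\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $\as<1$, we take $\theta=1$. Lemma \ref{main}, with $j=0$ and any sufficiently large $N$, and (\ref{Y0}) then give (\ref{lin}) on $(0,\tm)$. In particular $u$ is bounded.

If $\as\ge1$, the condition $\gamma<\gs$ allows us to choose $\theta\in(0,1/\as)$ with $\gamma(1-\theta)<1$. For $T'<\tm$ let $U:=\max_{\bom\times[0,T']}u$. By (\ref{G}), Lemma \ref{main} applies at each point of $\bom\times(0,T']$ with some $N$ such that $N+1\le C_1\ln^\gamma(e+U)$, where $C_1$ is independent of $T'$. Hence, with $C_2$ also independent of $T'$,
\[
 U\le C\|u_0\|_{L^\infty(\Om)}\exp\big(C_2\ln^{\gamma(1-\theta)}(e+U)\big).
\]
The right-hand side is $o(U)$ as $U\to\infty$, so that again $u$ is bounded.

In both cases $\tm=\infty$ by Lemma \ref{loc}. Testing the second equation by $1$ and by $v$ shows that $\mu$ and $|\na v|^2$ are integrable over $\Om\times(0,\infty)$. As $u$ is bounded, testing the first equation by $u$ gives $\frac d{dt}\io u^2+a_-\io|\na u|^2\le C_3\io|\na v|^2$ for some $C_3>0$, so that $|\na u|^2$ is integrable as well. Let $\overline v(t)$ be the spatial mean of $v$, which decreases to some $v_\infty\ge0$. By Poincar\'e's inequality, $u-\overline u_0$ and $v-\overline v$ belong to $L^2(\Om\times(1,\infty))$. Being uniformly continuous, they tend to zero uniformly. This proves (\ref{conv}), and the integrability of $\mu$ forces $g(\overline u_0,v_\infty)=0$.
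\end{proof}

\section{The case $g(u,v)=uv$. Proof of Theorem \ref{T2}}

We keep the notation of Section 3, with any admissible $\theta$, and let $g(u,v)=uv$. To remove the exponential factor from Lemma \ref{main}, we show that little signal can be left at a scale at which $Y_k$ grows.

\begin{lem}\label{rec}
If $Y_{k+1}>Y_k$, then $S_k:=\sum_{j\ge k}\delta_j$ satisfies
\[
 S_k\le C\delta_k+\frac C{\tau_kY_k}.
\]
\end{lem}

\begin{proof}
Let $\psi:=\Gamma^\sharp_{a_{k+1}\tau_{k+1}}$. Then $\io u(\cdot,t_{k+1})\psi=y_{k+1}>Y_k$, while $|\frac d{dt}\io u\psi|\le Cm_k/\tau_k\le CY_k/\tau_k$ on $I_k$. Thus $\int_{I_k}\io u\psi\ge c\tau_kY_k$. For each $\eta>0$ we have $\psi\le\eta w_{\tau_k}(\cdot-x_0)+C(\eta)E_b$, because $\psi$ has Gaussian decay. Taking $\eta$ small and using Lemma \ref{mass} and (\ref{Y}), we obtain $\int_{I_k}\io uE_b\ge c\tau_kY_k$.

Testing the second equation in (\ref{0}) by $w_{\tau_k}^\sharp$ and using $0\le v\le M$ and (\ref{sharp}), we find that $\int_{I_k}\io uvE_b\le C$. By Lemma \ref{osc} and (\ref{Y}), therefore,
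\[
 c\tau_kY_kM_k\le\int_{I_k}\io uvE_b+\int_{I_k}\io u|v-M_k|E_b\le C+C\tau_k\delta_kY_k .
\]
It remains to show that $S_k\le C(\delta_k+M_k)$. By (\ref{delta}), $\delta_{j+1}=\sqrt q\,\delta_j+q^{-l/2}d_{j+l+1}$. Summation over $j\ge k$ gives $S_k-\delta_k\le\sqrt q\,S_k+q^{-l/2}M_k$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The case $\as<1$ was settled in the proof of Theorem \ref{T1}. Let $g(u,v)=uv$, so that the solution is global by that theorem. Given $T'>0$ and $p\in[1,\infty]$, let $(x_0,T)$ maximize $\min\{1,t\}^{\frac n{2p}}u(x,t)$ over $\bom\times[0,T']$. If $T=0$, then $p=\infty$ and there is nothing to prove. Otherwise, by (\ref{Y0}) it suffices to show that $u(x_0,T)\le CY_0$.

Since $t_0\ge T/2$, we have $u\le U:=2^{n/2}u(x_0,T)$ in $\Om\times(t_0,T)$. Let $N\ge0$ be minimal with $\tau_NMU\le1$. For $k<N$, minimality gives $\tau_kU\ge cq^{k-N}$, and so Lemma \ref{main} implies that
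\[
 \frac1{\tau_kY_k}\le Cq^{N-k}\exp\big(C(N-k+1)^{1-\theta}\big)\le Cq^{\frac{N-k}2}.
\]
Let $\mathcal R:=\{k<N:\ Y_{k+1}>Y_k\}$. By Lemma \ref{rec}, each $k\in\mathcal R$ satisfies $\delta_k\le q^{(N-k)/2}$ or $S_k\le C\delta_k$. In the second case, concavity gives
\[
 S_k^\theta-S_{k+1}^\theta\ge\theta S_k^{\theta-1}\delta_k\ge c\,\delta_k^\theta .
\]
Hence $\sum_{k\in\mathcal R}\delta_k^\theta\le C+CS_0^\theta\le C$, and (\ref{Y}) yields $Y_N\le CY_0$. Lemma \ref{main} with $j=N$ completes the proof.
\end{proof}

\section{Supercritical consumption. Proof of Theorem \ref{T3}}

This section does not use the estimates of Sections 2--4, and of their notation it keeps only $\Gamma_\sigma$. Since $\gamma(1-1/\as)>1$, we can fix $\xi_0\in(0,M)$ and $\beta>0$ such that
\begin{equation}\label{par}
 \phi'(\xi_0)<0\qquad\mbox{and}\qquad\gamma(1-\alpha-\beta)>1,\qquad\mbox{where }\alpha:=\frac1{\phi(\xi_0)} .
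\end{equation}
In particular $\alpha+\beta<1$. We place the blow-up time at $t=0$ and use the variables
\[
 \tau:=-t,\qquad s:=-\ln\tau,\qquad y:=\frac x{\sqrt\tau},\qquad r:=|y| .
\]
A function keeps its name when written in these variables. The subscript $s$ denotes the derivative at fixed $y$, that is, $\pa_s=\tau\pa_t-\frac12x\cdot\na_x$, and $\Delta$ without subscript acts on $x$. We work for $s\ge s_0$, that is, for $t\ge t_0:=-e^{-s_0}$, with $s_0$ large. We write $X\lesssim Y$ if for each $\eps>0$ there is $C_\eps$ such that $X\le C_\eps s^\eps Y$. Up to and including Lemma \ref{grow}, all constants are independent of $s_0$.

\subsection{A collapsing signal front}

For each $\zeta>0$, the function $(1+\zeta\tau)^{-\frac n2}\exp\big(\frac{\zeta|x|^2}{4(1+\zeta\tau)}\big)$ solves the heat equation in $\R^n\times(-\infty,0)$. Taking $\zeta=e^\sigma$, we see that the same is true of
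\[
 H:=\int_1^\infty\beta\sigma^{-1-\beta}\Big\{1-(1-\kappa)^{\frac n2}e^{\kappa r^2/4}\Big\}\,d\sigma,
 \qquad\mbox{where }\kappa:=\frac{e^{\sigma-s}}{1+e^{\sigma-s}} .
\]
We put $\eta:=\frac12s^{-\beta}$ and $W:=H/\eta$.

\begin{lem}\label{W}
For large $s$, the function $W$ decreases strictly in $r$ from $W|_{r=0}=2+O(\frac1s)$ to $-\infty$, and $W|_{r=0}-W\le\frac Cse^{r^2/4}$. For each $j\ge0$,
\[
 |\na_y^jW|\lesssim1\quad\mbox{and}\quad|\na_y^jW_s|\lesssim s^{-1}\qquad\mbox{on }\{W\ge-\tfrac32\}.
\]
On $\{|W|\le\frac32\}$ we have $r^2=(4+o(1))\ln s$ and $-W_r\ge\frac1{2r}$.
\end{lem}

\begin{proof}
With $\varrho:=r^2/4$, write $H=h(s)-P$, where $h:=H|_{r=0}$ and
\[
 P:=\int_1^\infty\beta\sigma^{-1-\beta}(1-\kappa)^{\frac n2}(e^{\kappa\varrho}-1)\,d\sigma .
\]
Both $\kappa(1-\kappa)^{n/2}$ and $|1-(1-\kappa)^{n/2}-{\bf 1}_{\{\sigma>s\}}|$ are at most $Ce^{-|\sigma-s|/2}$. Hence $h=s^{-\beta}+O(s^{-1-\beta})$ and $h'=O(s^{-1-\beta})$. Using also $e^{\kappa\varrho}-1\le\kappa e^\varrho$ and the convexity of $P$ in $\varrho$, we find that
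\[
 P\le Cs^{-1-\beta}e^\varrho,\qquad P\le\varrho P_\varrho,\qquad 0<\pa_\varrho^jP\le P+Cs^{-1-\beta}\quad(j\ge1).
\]
For any $\kappa_0\in(0,1)$, restricting $\sigma-s$ to a fixed unit interval on which $\kappa\ge\kappa_0$ gives $P\ge c(\kappa_0)s^{-1-\beta}(e^{\kappa_0\varrho}-1)$. Finally, we take $\sigma-s$ as the variable of integration, differentiate in $s$, and split the integral at $\sigma=s/2$. This gives
\[
 |\pa_s\pa_\varrho^jP|\le\frac Cs\,\pa_\varrho^jP+Ce^{\varrho-s/2}\qquad(j\ge0).
\]
For large $s$, the inequality $W\ge-\frac32$ implies $P\le4\eta$ and thus $\varrho\le(1+o(1))\ln s$. The inequality $W\le\frac32$ implies $P\ge\eta/4$, and thus $e^\varrho\ge cs$ and $-W_r=\frac{rP_\varrho}{2\eta}\ge\frac1{2r}$. All assertions follow from these estimates.
\end{proof}

Let $\Psi\in C^\infty(\R)$ vanish on $(-\infty,-1]$ and satisfy
\[
 \Psi''(\sigma)=c_0\exp\big(-(1-\sigma^2)^{-\frac18}\big)\quad\mbox{for }|\sigma|<1,\qquad\Psi''(\sigma)=0\quad\mbox{for }|\sigma|\ge1,
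\]
where $c_0$ is such that $\int_\R\Psi''=1$. Then $0\le\Psi'\le1$ and $\Psi(\sigma)=\sigma$ for $\sigma\ge1$. Also, $\Psi(\sigma)-\sigma\Psi'(\sigma)$ is nonnegative and vanishes for $|\sigma|\ge1$. We define the signal by
\begin{equation}\label{v}
 v:=\xi_0+\tau+\eta\Psi(W).
\end{equation}
Since $\eta W$ is caloric,
\begin{equation}\label{mu}
 \Delta v-v_t=1+\mu_1,\qquad
 \mu_1:=\frac\eta\tau\Big\{\Psi''(W)|\na_yW|^2+\frac\beta s\big(\Psi(W)-W\Psi'(W)\big)\Big\}.
\end{equation}
Thus $0\le\mu_1\le Ce^s$, and $\mu_1=0$ where $|W|\ge1$.

Let $r_e(s)$ be the value of $r$ at which $W=-1$. We take $s_0$ so large that for $s\ge s_0$ we have $v\le M$, $r_e+1\le\ln s$ and $\sqrt\tau\ln s\le R/8$, and that $\phi'\le\frac12\phi'(\xi_0)$ on $[\xi_0,\sup v]$. Put
\[
 a:=\phi(v),\qquad a_c(s):=a|_{r=0},\qquad a_e(s):=\phi(\xi_0+\tau).
\]
Then $a=a_e$ for $r\ge r_e$, and $1/a_c\to\alpha$ as $s\to\infty$. By Lemma \ref{W},
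\begin{gather}
 |\na_y^j(a-a_e)|\lesssim s^{-\beta}\quad\mbox{and}\quad|\na_y^ja_s|\lesssim s^{-1-\beta}\qquad(j\ge0),\label{a1}\\
 0\le a-a_c\le Cs^{-\beta}\min\{1,s^{-1}e^{r^2/4}\}\qquad\mbox{and}\qquad a_e-a_c\ge cs^{-\beta}.\label{a2}
\end{gather}

\subsection{Growth and monotonicity of the density}

Let $u$ solve the linear problem
\[
 u_t=\Delta(au)\quad\mbox{in }\Om\times(t_0,0),\qquad\pa_\nu u=0\quad\mbox{on }\pa\Om,\qquad u(\cdot,t_0)\equiv1.
\]
It is smooth, positive and radial, and $\io u=|\Om|$. For $|x|>R/8$ it solves $u_t=a_e\Delta u$. By local regularity for the heat equation, all spatial derivatives of $u$ and $u_t$ are bounded for $R/4\le|x|\le R/2$, uniformly in $t\in[t_0,0)$ and in $s_0$. Fix $\chi\in C_0^\infty(B_{R/2};[0,1])$ with $\chi=1$ on $B_{R/4}$. Then $\hat u:=\chi u$ coincides with $u$ for $r\le\ln s$, and in $\R^n$ it solves
\begin{equation}\label{hat}
 \hat u_t=\Delta(a\hat u)+f,\qquad\mbox{that is,}\qquad\hat u_s=\Delta_y(a\hat u)-\tfrac12y\cdot\na_y\hat u+\tau f,
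\end{equation}
where $f$, $f_s$ and all their spatial derivatives are bounded. We shall study
\[
 N(s):=\max_{\bom\times[t_0,t]}u\ge1,\qquad
 A(s):=\int_{\R^n}\hat u\,\Gamma_{a_c}(y)\,dy,\qquad
 \lambda(s):=\int_{\R^n}\hat u_s\,\Gamma_{a_c}(y)\,dy .
\]
If $\psi$ is smooth, supported in $B_{R/2}$ and solves $\psi_t=a_e\Delta\psi+F$ in $\R^n$, then Duhamel's formula gives
\begin{equation}\label{duh}
 \|\na_y\psi(s)\|_\infty\le e^{-\frac s2}\|\na_x\psi(\cdot,t_0)\|_\infty
 +C\int_{s_0}^s\frac{\|(\tau F)(s')\|_\infty}{(e^{s-s'}-1)^{1/2}}\,ds' .
\end{equation}
We use this together with the bound $\int_{s_0}^s(e^{s-s'}-1)^{-1/2}(s')^{-p}\,ds'\le C_ps^{-p}$ for $p\ge0$.

\begin{lem}\label{grow}
If $s_0$ is sufficiently large, then for $s\ge s_0$,
\begin{gather}
 |\na_y^j\hat u|\le C_jN\quad(j\ge0)\qquad\mbox{and}\qquad|\na_y\hat u|\lesssim s^{-\beta}N\qquad\mbox{in }\R^n,\label{g1}\\
 \tfrac34N\le A\le N,\qquad\mbox{and}\qquad u\ge\tfrac12N\quad\mbox{for }r\le\ln s,\label{g2}\\
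 s^{-\alpha-\beta}N\lesssim\lambda\lesssim s^{-\alpha-\beta}N\qquad\mbox{and}\qquad
 s^{-\alpha-\beta}N\lesssim A'\lesssim s^{-\alpha-\beta}N.\label{g3}
\end{gather}
\end{lem}

\begin{proof}
Rescale the cylinder $B_{\sqrt\tau}(x)\times[\max\{2t,t_0\},t]$ parabolically to radius one. By (\ref{a1}), the first equation in (\ref{hat}) becomes uniformly parabolic, and its coefficients and all their spatial derivatives are uniformly bounded and Lipschitz. The rescaled initial datum has uniformly bounded derivatives. Local Schauder estimates (\cite{LSU}) give the first part of (\ref{g1}). The second follows from (\ref{duh}) with $F=\Delta((a-a_e)\hat u)+f$ and (\ref{a1}). As $|\hat u-A|\le C(1+r)\|\na_y\hat u\|_\infty$, for large $s_0$ we obtain
\begin{equation}\label{near}
 |u-A|\le\tfrac14N\qquad\mbox{for }r\le\ln s .
\end{equation}

Since $a_c\na\Gamma_{a_c}=-\frac y2\Gamma_{a_c}$, (\ref{hat}) and (\ref{a1}) show that
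\begin{equation}\label{lam}
 \lambda=\int_{\R^n}(a-a_c)\,\hat u\,\Delta_y\Gamma_{a_c}\,dy+O(\tau)
 \qquad\mbox{and}\qquad|A'-\lambda|\lesssim s^{-1-\beta}N .
\end{equation}
For each $\alpha'\in(0,\alpha)$, the minimum in (\ref{a2}) is at most $s^{-\alpha'}e^{\alpha'r^2/4}$. As $1/a_c\to\alpha$, this gives the upper bounds in (\ref{g3}).

The integrand in (\ref{lam}) is negative only where $r^2<2na_c$, and this region contributes at least $-Cs^{-1-\beta}N$. On the shell $r_e\le r\le r_e+1$ we have $a-a_c\ge cs^{-\beta}$ and, by Lemma \ref{W}, $s^{-\alpha}\lesssim\Delta_y\Gamma_{a_c}$. At any time at which $A\ge N/2$, (\ref{near}) gives $\hat u\ge N/4$ on this shell. Since $\alpha<1$, for large $s_0$ the lower bounds in (\ref{g3}) hold at each such time. In particular $A'>0$ then.

For large $s_0$ we have $A(s_0)\ge\frac34=\frac34N(s_0)$. Consider the maximal interval starting at $s_0$ on which $A\ge N/2$. There $A$ increases, so the maximum principle in $\{r\ge r_e\}$ and (\ref{near}) give $N\le\max\{1,A+\frac14N\}$. Hence $A\ge\frac34N$ on this interval, which by continuity must be $[s_0,\infty)$. This proves (\ref{g2}) and (\ref{g3}).
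\end{proof}

We now fix $s_0$ and allow constants to depend on it. By (\ref{g2}) and (\ref{g3}),
\begin{equation}\label{rate}
 \frac{A'}A=s^{-\alpha-\beta+o(1)}\qquad\mbox{and}\qquad\ln N=s^{1-\alpha-\beta+o(1)}\qquad\mbox{as }s\to\infty .
\end{equation}
In particular $u(0,t)\to\infty$ as $t\nearrow0$. Next we turn this averaged growth into pointwise monotonicity.

\begin{lem}\label{mono}
For all sufficiently large $s$ we have $u_s\ge N/s$ for $r\le\ln s$.
\end{lem}

\begin{proof}
Differentiating the second form of (\ref{hat}) in $s$, we find that $z:=\hat u_s$ solves
\[
 z_t=\Delta(az)+F_1,\qquad F_1:=\Delta(a_s\hat u)+f_s-f .
\]
By (\ref{a1}) and (\ref{g1}), $\tau|\na_y^jF_1|\lesssim s^{-1-\beta}N$ for each $j$. Let $Z(s):=\max_{s_0\le s'\le s}\|z(s')\|_\infty$. As in the previous proof, local estimates give $|\na_y^jz|\lesssim Z+s^{-1-\beta}N$. Then (\ref{duh}) gives $|\na_yz|\lesssim s^{-\beta}Z+s^{-1-\beta}N$, and so
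\begin{equation}\label{z}
 |z-\lambda|\lesssim s^{-\beta}Z+s^{-1-\beta}N\qquad\mbox{for }r\le\ln s .
\end{equation}
For $r\ge r_e$ we have $z_t=a_e\Delta z+F_1$ with $|F_1|\le CN$, because $a_s=a_e'=O(\tau)$ there. Also $\int_{t_0}^0N\,dt<\infty$ by (\ref{rate}). The maximum principle therefore bounds $Z(s)$ by a constant plus the supremum of $|z|$ over $\{r\le r_e\}$ up to time $s$. In view of (\ref{z}) and (\ref{g3}), for each $\eps\in(0,\beta)$ we obtain
\[
 Z(s)\le C_\eps+\tfrac12Z(s)+C_\eps\max_{s_0\le s'\le s}(s')^{\eps-\alpha-\beta}N(s').
\]
By (\ref{rate}), $s^{\eps-\alpha-\beta}A(s)$ eventually increases to infinity. Hence $Z\lesssim s^{-\alpha-\beta}N$. Inserting this into (\ref{z}) and using (\ref{g3}), we find that $z=(1+o(1))\lambda$ for $r\le\ln s$. The claim follows because $\alpha+\beta<1$.
\end{proof}

\subsection{Construction of the consumption rate}

In the zone $|W|\le\frac32$ we use $(W,s)$ as coordinates for radial functions. We write $u_W=u_r/W_r$, and $D$ for the derivative in $s$ at fixed $W$. By (\ref{v}),
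\begin{equation}\label{dv}
 v_W=\eta\Psi'(W)\ge0\qquad\mbox{and}\qquad-Dv=\tau+\frac\beta s\,\eta\Psi(W)>0 .
\end{equation}

\begin{lem}\label{jac}
There is $s_1>s_0$ such that for $s\ge s_1$,
\begin{equation}\label{out}
 u(r,s)\le u(r_e(s),s)\qquad\mbox{if }r\ge r_e(s),
\end{equation}
and
\[
 J:=v_W\,Du-u_W\,Dv>0\qquad\mbox{if }-1\le W\le\tfrac32 .
\]
\end{lem}

\begin{proof}
Let $s$ be large. On $\{|W|\le\frac32\}$, Lemma \ref{W}, (\ref{g1}) and Lemma \ref{mono} give
\begin{equation}\label{du}
 |u_W|\lesssim s^{-\beta}N\qquad\mbox{and}\qquad Du=u_s-u_WW_s\ge\frac N{2s}.
\end{equation}
Thus $u(r_e(s),s)$ eventually increases, and it tends to infinity by (\ref{g2}). The maximum principle in $\{r\ge r_e\}$ now yields (\ref{out}) for large $s$.

We claim that $u_r(r_e,s)<-s^{-5}N$. Otherwise $-s^{-5}N\le u_r(r_e,s)\le0$ by (\ref{out}). At $r=r_e$ the equation for $u$ reads
\[
 u_s=a_e\Big(u_{rr}+\frac{n-1}ru_r\Big)-\frac r2u_r,
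\]
so Lemma \ref{mono} gives $u_{rr}(r_e,s)\ge cN/s$. Taylor's formula and (\ref{g1}) then show that
\[
 u(r_e+s^{-2},s)-u(r_e,s)\ge\big(-s^{-7}+\tfrac c2s^{-5}-Cs^{-6}\big)N>0,
\]
contradicting (\ref{out}). This proves the claim. By (\ref{g1}) it follows that $u_r<0$ for $|r-r_e|\le s^{-6}$. Since $-W_r\ge1/s$, we obtain $u_W>0$ for $-1\le W\le-1+s^{-7}$. In this range $J>0$ by (\ref{dv}) and (\ref{du}).

For $-1+s^{-7}\le W\le\frac32$ we have $\Psi'(W)\ge cs^{-7}\exp(-Cs^{7/8})\ge e^{-s/2}$, and $\Psi(W)\le3\Psi'(W)$ by convexity. Hence $|Dv|\le\frac4sv_W$, and (\ref{du}) gives $J\ge\frac{v_W}s\big(\frac N2-4|u_W|\big)>0$.
\end{proof}

We can now read off $g$ from the solution.

\begin{proof}[Proof of Theorem \ref{T3}]
By (\ref{g2}), (\ref{rate}) and (\ref{par}), we may enlarge $s_1$ so that
\begin{equation}\label{s1}
 \tau\le\tfrac14\eta,\qquad N(\tfrac65s)>2N(s)\qquad\mbox{and}\qquad\ln^\gamma\big(e+\tfrac12N(s)\big)\ge s
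 \qquad\mbox{for }s\ge s_1 .
\end{equation}
Let $\Phi:=(u,v)$. By (\ref{dv}), each nonempty level set of $v$ in the strip $\{-1\le W\le\frac32,\ s\ge s_1\}$ is a graph $s=s(W)$ over an interval. Along it, $\frac{du}{dW}=J/|Dv|>0$. Hence $\Phi$ is injective on this strip.

Let $\Sigma:=\{|W|\le1,\ s\ge s_1+1\}$. Choose $\vartheta\in C^\infty(\R;[0,1])$ with $\vartheta(s)=0$ for $s\le s_1+1$ and $\vartheta(s)=1$ for $s\ge s_1+2$. Then $\vartheta\mu_1$ is smooth and vanishes outside $\Sigma$. Define
\[
 g_1:=(\vartheta\mu_1)\circ(\Phi|_\Sigma)^{-1}\quad\mbox{on }\Phi(\Sigma),\qquad g_1:=0\quad\mbox{elsewhere}.
\]
Since $u\to\infty$ on $\Sigma$ as $s\to\infty$, the injective map $\Phi|_\Sigma$ is proper. So its image is closed and its inverse is continuous. Since $J>0$, each $p\in\Sigma$ has an open neighborhood $V$ on which $\Phi$ is a diffeomorphism. Near $\Phi(p)$ we therefore have $g_1=(\vartheta\mu_1)\circ(\Phi|_V)^{-1}$, and so $g_1$ is smooth. It is nonnegative and supported in $[\frac12,\infty)\times[\xi_0,M]$. From $\mu_1\le Ce^s$, (\ref{g2}) and (\ref{s1}) we obtain $g_1(u,v)\le C\exp(\ln^\gamma(e+u))$.

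We claim that $g_1(\Phi(p'))=\mu_1(p')$ at every point $p'$ whose time coordinate satisfies $s'\ge s_1+2$. Let $W'$ be the value of $W$ at $p'$. For $-1\le W'\le\frac32$ the claim follows from injectivity. In the two remaining cases $\mu_1(p')=0$, and it suffices to exclude $\Phi(p')=\Phi(p)$ for points $p=(W,s)\in\Sigma$ with $|W|<1$. So suppose that $v(p')=v(p)$.
\begin{itemize}
\item If $W'<-1$, then the point $p'':=(-1,s')$ lies on the same level set of $v$ as $p'$ and $p$. By (\ref{out}) and the monotonicity along level sets, $u(p')\le u(p'')<u(p)$.
\item If $W'>\frac32$, then (\ref{v}) and (\ref{s1}) give $\frac32\eta(s')\le\frac54\eta(s)$, whence $s'\ge\frac65s$. By (\ref{g2}) and (\ref{s1}), $u(p')\ge\frac12N(s')>N(s)\ge u(p)$.
\end{itemize}
This proves the claim.

Finally, $v\ge\xi_0$, and $u\ge\frac12$ by (\ref{g2}) and the minimum principle in $\{r\ge r_e\}$. Choose $\omega\in C^\infty([0,\infty);[0,1])$ which vanishes only at $0$ and equals $1$ on $[\min\{\xi_0,\frac12\},\infty)$, and set
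\[
 g(u,v):=\omega(u)\omega(v)+g_1(u,v).
\]
This function has all the properties stated in the theorem. By (\ref{mu}), the pair $(u,v)$ solves both differential equations in (\ref{0}) for $s\ge s_1+2$. It satisfies the boundary conditions because $v$ is spatially constant near $\pa\Om$. Taking its values at $s=s_1+2$ as initial data and shifting time, we obtain a solution with $u(0,t)\to\infty$ as $t\nearrow T:=e^{-s_1-2}$.
\end{proof}

\end{document}
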